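\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dv}{div}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Not}[Th]{Notation}
\numberwithin{equation}{section}

\begin{document}
\title[CR pluriharmonic immersions of low codimension]{Isometric and CR pluriharmonic immersions\\ of low codimension in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

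\begin{abstract}
We classify the isometric CR pluriharmonic immersions of strongly pseudoconvex pseudohermitian manifolds $M^{2m+1}$ into $\bR^{2m+1+q}$ in two ranges: locally for $q\le\min(m,3)$, and for compact $M$ when $q\le(m+6)/5$. They are links of isotropic complex cones, a cylinder, and a one-parameter family of Stiefel manifolds, which first occurs in codimension three. The case $m=q=1$ is a theorem of Altomani and Lawn.
\end{abstract}
\maketitle

\section*{Introduction}
A minimal surface in $\bR^n$ is locally the real part of a holomorphic curve with isotropic tangent lines. Pluriharmonic isometric immersions of K\"ahler manifolds have the same description (see \cite{DG,APS}). Altomani and Lawn \cite{AL} introduced an odd dimensional counterpart: immersions of a strongly pseudoconvex CR manifold that are isometric for a Webster metric and are locally real parts of CR maps. They proved that for three-dimensional manifolds in $\bR^4$ only a sphere and a cylinder occur.

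Related results concern submanifolds whose CR structure is induced by an ambient complex structure. Okumura \cite{O} classified the contact hypersurfaces of $\bC^{m+1}$ for $m\geq2$, and Berndt and Suh \cite{BS} studied them in general K\"ahler manifolds. In higher codimension, Djori\'c and Okumura \cite{DO} classify contact submanifolds under an algebraic condition on the second fundamental form. Son \cite{S} proves rigidity of semi-isometric CR immersions that are totally umbilical, or that have low codimension and a CR spherical source.

Our purpose is to extend the classification of \cite{AL} to dimension $2m+1$ and codimension $q$, with no assumption on the curvature, the torsion or the second fundamental form. We do so locally for $q\le\min(m,3)$, and for compact manifolds in the linear range $q\le(m+6)/5$. The sphere becomes one member of a large Sasakian family, the links of isotropic cones. The cylinder remains the only other example in codimension two. In codimension three a family of Stiefel manifolds appears, and in the compact case nothing else appears in the whole range.

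In section 1 we lift the immersion to $\bC^n$ and describe the examples. For $q=1$ and $m\ge2$ the lift reduces the problem to Okumura's theorem, so the new cases are those with $q\geq2$. Section 2 contains the structure equations. They involve a tensor $b$, whose vanishing is a consequence of the condition assumed in \cite{DO}. Our main task is to prove that $b$ vanishes.

In section 3 we show that a large kernel of $b$ forces invariance under an orthogonal group. In section 4 we pass to the quotient, where a single scalar equation remains, and prove two rigidity statements for it. The classification, Theorem~\ref{th:main}, is stated and proved in section 5, where we also indicate what remains open.

\section{CR pluriharmonic immersions and their lifts}

\subsection{The lift}
Throughout, $(M,T^{1,0}M,\theta)$ is a connected smooth strongly pseudoconvex pseudohermitian manifold of dimension $2m+1\geq3$, with Reeb field $T$. We use local frames $(Z_\alpha,\bar Z_\alpha,T)$, with $Z_\alpha\in T^{1,0}M$, whose dual frames $(\zeta^\alpha,\bar\zeta^\alpha,\theta)$ satisfy $\di\theta=\ii\sum\zeta^\alpha\wedge\bar\zeta^\alpha$. As in \cite{AL}, these frames are orthonormal for the hermitian extension of the \emph{Webster metric}. A map $M\to\bR^n$ is \emph{CR pluriharmonic} if it is locally the real part of a CR map.

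\begin{Not}
On $\bC^n$ we write $\langle\cdot,\cdot\rangle$ for the bilinear product and $(\cdot,\cdot)$ for the hermitian one, linear in the first variable. Isotropy refers to the former and orthogonality to the latter. We set $q=n-2m-1$.
\end{Not}

\begin{Def}
A map $F\colon M\to\bC^n$ is a \emph{normalized immersion} if
\begin{equation}\label{eq:dF}
\di F=\sum\zeta^\alpha e_\alpha+\ii\theta\,e_0
\end{equation}
with $e_0,\dots,e_m$ orthonormal. It is \emph{isotropic} if $E=\spn_\bC(e_0,\dots,e_m)$ is isotropic at every point.
\end{Def}

The factor $2$ in the next statement simplifies all later formulas.

\begin{Prop}\label{prop:lift}
A map $f\colon M\to\bR^n$ is CR pluriharmonic and isometric for the Webster metric of $2\theta$ if and only if locally $f=2\sqrt2\,\Re F$, with $F$ an isotropic normalized immersion of $(M,\theta)$. The lift $F$ is unique up to a constant.
\end{Prop}
\begin{proof}
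Let $f=\sqrt2(F+\bar F)$ be isometric, with $F$ a CR map, and define $e_0,\dots,e_m$ by \eqref{eq:dF}. For the metric of $2\theta$ we have $|Z_\alpha|^2=2$ and $|T|^2=4$. Since $Z_\alpha f=\sqrt2e_\alpha$, the vectors $e_1,\dots,e_m$ are orthonormal and span an isotropic space. Modulo this space,
\[
\bar Z_\alpha e_\alpha=[\bar Z_\alpha,Z_\alpha]F\equiv-e_0,\qquad \bar Z_\alpha e_0=-\ii[\bar Z_\alpha,T]F\equiv0.
\]
Differentiating $\langle e_\alpha,e_\alpha\rangle=0$ twice along $\bar Z_\alpha$ gives $\langle e_0,e_\alpha\rangle=0$ and then $\langle e_0,e_0\rangle=0$. As $Tf=\sqrt2\,\ii(e_0-\bar e_0)$, the remaining isometry conditions read $(e_0,e_\alpha)=0$ and $|e_0|=1$. The same formulas prove the converse. Uniqueness holds because real CR functions are constant.
\end{proof}

\subsection{Examples}\label{ss:ex}
Let $X\subset\bC^N$ be an immersed complex submanifold of dimension $m+1$, let $\Phi$ be holomorphic on $X$, and put $\rho=|z|^2-2\Re\Phi$. If $|\partial\rho|=1$ along $M=\{\rho=0\}\subset X$, the inclusion of $M$ is normalized for $\theta=-\ii\partial\rho$. We can regard $\bC^N$ as an isotropic subspace of $\bC^{2N}$, and $\sqrt2\,\Re$ is an isometry on every isotropic subspace. So the dilate $2M\subset\bC^N=\bR^{2N}$ is isometrically and CR pluriharmonically immersed. Write $z\cdot z=\sum z_j^2$.

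\begin{enumerate}[(1)]
\item Let $X\subset\bC^n$ be a cone with isotropic tangent spaces and $\rho=|z|^2-1$. We call $2\sqrt2\,\Re\colon M\to\bR^n$ the \emph{link of an isotropic cone}. Here $F=e_0$. Conversely, if $F=e_0$, the positive multiples of $F$ sweep out a cone with tangent spaces $E$. Links are Sasakian, since the Reeb flow is multiplication by $\ee^{\ii t}$.
\item For $X=\bC^{m+1}$ and $\rho=2|\Re z|^2-\frac12$, the dilate is the \emph{cylinder} $\{z\in\bC^{m+1}\mid|\Re z|=1\}$.
\item For $0<a<1$ put $R=(1-a^2)^{-1}$, $X=\{z\cdot z=aR\}\subset\bC^{m+2}$ and $\rho=|z|^2-R$. On $M$ we have $|\partial\rho|^2=R-a^2R=1$. The dilate
\[
S_a=\{z\in\bC^{m+2}\mid(1-a^2)|z|^2=4,\ (1-a^2)\,z\cdot z=4a\}
\]
is diffeomorphic to the \emph{Stiefel manifold} of orthonormal pairs in $\bR^{m+2}$.
\end{enumerate}

\begin{Rem}
Nonlinear isotropic cones exist already for $q=2$. Take a rational normal curve $\gamma$ in $\bC^{2m+3}$ with $\langle\gamma(t),\gamma(t')\rangle=(t-t')^{2m+2}$. The spaces $\spn(\gamma,\dots,\gamma^{(m-1)})$ sweep out a cone whose tangent spaces $\spn(\gamma,\dots,\gamma^{(m)})$ are isotropic.
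\end{Rem}

\section{The structure equations}
Let $F\colon M\to\bC^n$ be a normalized immersion.

\begin{Not}
We identify $x\in T^{1,0}M$ with $\di F(x)\in E$, and $\bar x$ denotes the conjugate tangent vector, so that $\di F(\bar x)=0$. We write $D_Y$ for the derivative along $Y$, and $D_0=-\ii T$. Thus $\di F(D_0)=e_0$ and $\bar D_0=-D_0$. Orthogonal projection defines connections $\nabla$ on $T^{1,0}M$ and on $E^\perp$. For an antilinear operator $\tau$ we put $(\nabla_Y\tau)y=\nabla_Y(\tau y)-\tau\nabla_{\bar Y}y$. For $\bC^n$-valued $1$-forms,
\[
(\alpha\wedge\beta)(Y,Y')=(\alpha(Y),\beta(\bar Y'))-(\alpha(Y'),\beta(\bar Y)).
\]
\end{Not}

By Cartan's lemma and $\di^2F=0$, there is a symmetric bilinear form $H\colon E\times E\to E^\perp$ such that the $E^\perp$-component of $\di v$ is $H(\di F,v)$ for all sections $v$ of $E$. For $x\in T^{1,0}M$ we set
\[
bx=H(x,e_0),\qquad c=H(e_0,e_0),\qquad B=b^*b.
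\]
The $e_0$-component of $\di^2F=0$ is
\[
\sum\big((\di e_\alpha,e_0)+\bar\zeta^\alpha\big)\wedge\zeta^\alpha+(\di e_0,e_0)\wedge\ii\theta=0,
\]
and $(\di e_0,e_0)$ is imaginary. Cartan's lemma therefore gives a real function $s$ and an antilinear operator $\tau$ on $T^{1,0}M$, with $(\tau x,y)=(\tau y,x)$, such that
\begin{equation}\label{eq:str}
\begin{aligned}
D_xe_0&=x+bx,&D_xy&=\nabla_xy-(y,\tau x)e_0+H(x,y),\\
D_{\bar x}e_0&=\tau x,&D_{\bar x}y&=\nabla_{\bar x}y-(y,x)e_0,\\
D_0e_0&=(1-s)e_0+c,\quad&D_0y&=\nabla_0y+by.
\end{aligned}
\end{equation}
In particular the map $C=F-e_0$ satisfies
\begin{equation}\label{eq:dC}
D_xC=-bx,\qquad D_{\bar x}C=-\tau x,\qquad D_0C=se_0-c.
\end{equation}
Applying commutators to $F$ and $\bar F$, we find $[x,y]=\nabla_xy-\nabla_yx$ and
\begin{equation}\label{eq:br}
[x,\bar y]=\overline{\nabla_{\bar x}y}-\nabla_{\bar y}x+(x,y)D_0,\qquad
[D_0,\bar x]=\bar x-\overline{\nabla_0x}-\tau x.
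\end{equation}
Part (1) below and the first equation in (4) correspond to identities for contact hypersurfaces in \cite[\S2]{BS}.

\begin{Lem}\label{lem:cod}
For $x,y\in T^{1,0}M$ we have:
\begin{enumerate}[\rm(1)]
\item $\tau^2=s+B$;
\item $(\nabla_{\bar x}\tau)y=(\nabla_{\bar y}\tau)x$, and $\nabla_x\tau=0$ if $bx=0$;
\item $(\nabla_{\bar y}b)x=H(x,\tau y)-(x,y)c$;
\item $D_xs=-(bx,c)$ and $\nabla_{\bar x}c=2b\tau x$.
\end{enumerate}
\end{Lem}
\begin{proof}
Applying \eqref{eq:br} to $C$ gives
\begin{align*}
D_{\bar y}(bx)-D_x(\tau y)&=b\nabla_{\bar y}x-\tau\nabla_{\bar x}y+(x,y)(se_0-c),\\
D_{\bar x}(c-se_0)-D_0(\tau x)&=\tau\nabla_0x-\tau x+b\tau x.
\end{align*}
For sections $v'$ of $E^\perp$ and $v$ of $E$ we have $(D_{\bar y}v',v)=-(v',H(y,v))$. The components of the first equation along $e_0$, $T^{1,0}M$ and $E^\perp$ then yield (1), the second part of (2), and (3). The components of the second along $e_0$ and $E^\perp$ yield (4). The first part of (2) comes from applying $[\bar x,\bar y]$ to $C$.
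\end{proof}

\begin{Lem}\label{lem:pot}
Locally there is a CR function $\Phi$ with $\di\Phi=(\di F,C)$ and $|F|^2=2\Re\Phi$. If $|F|$ is constant and $F(M)$ lies in a linear subspace of dimension $m+2$, then $b=0$. If $|F|=1$, then $C=0$ and $b=0$.
\end{Lem}
\begin{proof}
The form $(\di F,C)=(\di F,F)-\ii\theta$ is closed by \eqref{eq:dF}, and its real part is $\frac12\di|F|^2$. If $|F|$ is constant, so is $\Phi$. Then $C\perp E$, and $|C|^2=|F|^2-1$ is constant. Differentiating $|C|^2$ gives $(bx,C)=0$. So $b=0$ if $C$ spans the normal line, and also, by \eqref{eq:dC}, if $C=0$.
\end{proof}

The next lemma is a standard argument on flat bilinear forms (cf.\ \cite{Mo}).

\begin{Lem}\label{lem:flat}
If $F$ is isotropic, then $H$ takes values in a space of dimension $q-1$. If moreover $q\le3$, then at each point either $\ker H$ has codimension at most $q-1$ in $E$, or $q=3$ and the values of $H$ span a line.
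\end{Lem}
\begin{proof}
The tensor $\langle H(u,v),v'\rangle$ on $E$ is symmetric in $u,v$ and skew in $v,v'$, hence zero. So $H$ takes values in $(E\oplus\bar E)^\perp$, which has dimension $q-1$ and on which $\langle\cdot,\cdot\rangle$ is nondegenerate. Differentiating $\langle\di v,v'\rangle=0$ shows that $\langle H(u,v),H(u',v')\rangle$ is totally symmetric. Consequently, if some $H(u,\cdot)$ is onto $(E\oplus\bar E)^\perp$, its kernel is $\ker H$.

Otherwise $H=0$, or $q=3$ and every $H(u,\cdot)$ has rank at most one. In the latter case choose $u$ with $H(u,u)\ne0$. For $v$ near $u$, both $H(u,u)$ and $H(v,v)$ are multiples of $H(u,v)\neq0$. So the values of $H$ span a line.
\end{proof}

\section{The kernel of $b$ and rotational symmetry}
In this section we work on a small open set where $b$ has constant rank $r<m$. Let $K=\ker b$, let $k=m-r$ be its rank, and let $K'$ be its orthogonal complement in $T^{1,0}M$. Both bundles are $\tau$-invariant by Lemma~\ref{lem:cod}(1). Since $|\tau x|^2=s|x|^2$ on $K$, we have $s\geq0$. Put
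\[
\cD=K\oplus\bar K,\qquad\cD'=K'\oplus\bar K'\oplus\bC T.
\]

\begin{Lem}\label{lem:nz}
If $r>0$, neither $c$ nor $s$ vanishes on an open set.
\end{Lem}
\begin{proof}
If $c=0$, Lemma~\ref{lem:cod} gives $b\tau=0$, hence $B(s+B)=0$ and $b=0$. If $s=0$, then $|\tau u|=|bu|$ for all $u$, and $\di C$ vanishes on $\cD$. So it vanishes on $[x,\bar x]$ for a unit section $x$ of $K$. With $u=\nabla_{\bar x}x$ this says $bu-\tau u-c=0$. Thus $\tau u=0$, $bu=0$ and $c=0$.
\end{proof}

\subsection{The second fundamental form of $K$}
For the rest of the section we assume that $s=a^2$ with $a>0$, and that $c\neq0$ if $r>0$. Call $x\in K$ \emph{real} if $\tau x=ax$. Choose a real orthonormal frame $e_1,\dots,e_k$ of $K$, with $\zeta^i=(\di F,e_i)$. For a section $x$ of $K$, let $\sigma_x$ be the component of $\di x$ orthogonal to $K$, and write
\[
\di e_i=\sum_j\psi_{ij}e_j+\sigma_i,\qquad\chi_{ij}=\psi_{ij}+\psi_{ji}=\psi_{ij}-\bar\psi_{ij}.
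\]
By \eqref{eq:dC}, $(\di C,e_i)+a(e_i,\di F)=0$. Differentiating this and $\psi_{11}=(\di e_1,e_1)$, we obtain
\begin{gather}
\sum_j(\delta_{ij}\di a+a\chi_{ij})\wedge\bar\zeta^j=(\di C\wedge\sigma_i)-a(\sigma_i\wedge\di F),\label{eq:star}\\
\di\psi_{11}=\sum_j\psi_{1j}\wedge\chi_{1j}-(\sigma_1\wedge\sigma_1).\label{eq:gauss}
\end{gather}

\begin{Lem}\label{lem:phi}
There is a symmetric $K'$-valued form $\phi$ such that, for real $x,y$, we have $\sigma_x(\bar y)=-\xi_{xy}$ and $\sigma_x(y)=\eta_{xy}$, where
\begin{equation}\label{eq:xieta}
\xi_{xy}=(x,y)e_0+\phi_{xy},\qquad a\eta_{xy}=(x,y)(c-se_0)-\tau\phi_{xy}+b\phi_{xy}.
\end{equation}
The forms $\di a$ and $\chi_{ij}$ vanish on $\cD$, while for $Y\in\cD'$
\begin{equation}\label{eq:chi}
\delta_{ij}\di a(Y)+a\chi_{ij}(Y)=(\di C(Y),\eta_{ij})-a(\xi_{ij},\di F(\bar Y)).
\end{equation}
For real unit $x$, the number $\Im(b\phi_{xx},c)$ does not depend on $x$, and
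\begin{equation}\label{eq:norm}
|\xi_{xx}|=|\eta_{xx}|,\qquad|b\phi_{xx}|^2+|c+b\phi_{xx}|^2=s(1-s).
\end{equation}
\end{Lem}
\begin{proof}
Let $-\phi_{xy}$ be the $K'$-component of $\nabla_{\bar y}x$. Lemma~\ref{lem:cod}(3) gives $b\phi_{xy}=aH(x,y)-(x,y)c$, so $\phi$ is symmetric. Evaluating \eqref{eq:star} on $(\bar u,e_j)$ with $u\in K'$ gives $(\tau u,\phi_{ij})+a(\sigma_i(e_j),u)=0$. Together with \eqref{eq:str}, this proves \eqref{eq:xieta}. By Lemma~\ref{lem:cod}(4), $\di a=0$ on $\cD$. The statements on $\chi$ follow by evaluating \eqref{eq:star} on $(e_l,\bar e_j)$ and on $(Y,\bar e_j)$.

Take $x=e_1$. Modulo $\cD$, the bracket $[x,\bar x]$ is $Y=D_0+\phi_{11}-\bar\phi_{11}$. So $\di s(Y)=0$, that is, $D_0s=2\ii\Im(b\phi_{11},c)$. Moreover $\di C(Y)=-a\eta_{11}$ and $\di F(\bar Y)=-\xi_{11}$, so \eqref{eq:chi} gives
\[
2\psi_{11}(Y)=|\xi_{11}|^2-|\eta_{11}|^2.
\]
On the other hand, \eqref{eq:gauss} on $(x,\bar x)$ gives $-\psi_{11}(Y)=|\xi_{11}|^2-|\eta_{11}|^2$. Hence $|\xi_{11}|=|\eta_{11}|$. Expanding this with Lemma~\ref{lem:cod}(1) completes \eqref{eq:norm}.
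\end{proof}

In particular $s\le1$. Since $\tau^2>s\geq s^2$ on $K'$, it follows that
\begin{equation}\label{eq:eig}
u\in K',\quad\tau u=su\quad\Longrightarrow\quad u=0.
\end{equation}

\begin{Lem}\label{lem:null}
Let $r>0$, and suppose that $K_0=\ker H\cap T^{1,0}M$ has constant positive rank. Then $2\rk K_0\le k$ and $c\in\im b$.
\end{Lem}
\begin{proof}
Let $x=\sum x^ie_i$ be a nonzero section of $K_0\subset K$. From $H(x,\tau x)=0$ we get $|x|^2c=-\sum x^i\bar x^jb\phi_{ij}$, so $c\in\im b$.

For the rank bound it suffices to show that the nondegenerate quadratic form $\sum(x^i)^2$ vanishes on $K_0$. If not, assume $\sum(x^i)^2=1$ and put $u=\sum x^ix^j\phi_{ij}$. Since $H(x,x)=0$, \eqref{eq:xieta} gives $bu=-c$ and $aD_xx\equiv-se_0-\tau u$ modulo $K$. The form $\di x$ is $E$-valued, so the normal part of $\di^2x=0$ gives $H(e_0,D_xx)=H(x,D_0x)=0$. Hence $b(\tau u-su)=0$. By \eqref{eq:eig} we get $u=0$ and $c=0$, a contradiction.
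\end{proof}

\begin{Prop}\label{prop:umb}
Assume that $r=0$, or that one of the following holds:
\begin{enumerate}[\rm(A)]
\item $r\geq1$ and $k\geq4r-1$;
\item $r=1$, $k\geq2$ and $c\in\im b$.
\end{enumerate}
Then $\phi_{xy}=(x,y)\phi$, $\xi_{xy}=(x,y)\xi$ and $\eta_{xy}=(x,y)\eta$ for some vectors $\phi,\xi,\eta$. Moreover, for real $1$-forms $\vartheta$ and $\omega_{ij}=-\omega_{ji}$,
\begin{equation}\label{eq:de}
\di e_i=\sum_j\omega_{ij}e_j+\ii\vartheta e_i+\zeta^i\eta-\bar\zeta^i\xi.
\end{equation}
\end{Prop}
\begin{proof}
For $r=0$ this is immediate from Lemma~\ref{lem:phi}, so let $r\ge1$. In this proof $x$ and $y$ are real.

\smallskip\noindent\emph{Step 1: $\phi_{xx}$ is constant on the unit sphere.}
In case (B), Lemma~\ref{lem:phi} shows that $b\phi_{xx}$ lies on a fixed circle and on a fixed real line of $\im b\simeq\bC$. The sphere is connected, so $b\phi_{xx}$ is constant.

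In case (A) we use an elementary case of the rigidity of polynomial maps between spheres \cite{W}. Let $c'$ be the projection of $c$ to $\im b\simeq\bR^{2r}$, and put $v_{xy}=b\phi_{xy}+\frac12(x,y)c'$. By \eqref{eq:norm}, $|v_{xx}|=\lambda|x|^2$, and we may assume $\lambda>0$. Polarizing, for orthonormal $x,y$ we get
\[
\Re(v_{xx},v_{xy})=0,\qquad\Re(v_{xx},v_{yy})+2|v_{xy}|^2=\lambda^2.
\]
By the first equation, the kernel of $y\mapsto v_{xy}$ on $x^\perp$ has dimension at least $k-2r$. By the second, $v_{yy}=v_{xx}$ for all unit $y$ in the span of $x$ and this kernel. That span has dimension at least $k-2r+1>k/2$. Any two such spans meet nontrivially, which proves the claim.

Now \eqref{eq:chi} gives $\chi_{ij}=2\ii\vartheta\delta_{ij}$, and \eqref{eq:gauss} becomes
\begin{equation}\label{eq:g2}
(\sigma_x\wedge\sigma_x)=-\ii|x|^2\di\vartheta.
\end{equation}
It remains to prove that $\sigma_x$ vanishes on $\cD'$. For $u\in K'$ write
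\[
\sigma_x(\bar u)=-G_xu=-L_x\tau u,\qquad\sigma_x(u)=-N_xu+H(x,u),
\]
with $L_x,N_x$ linear operators on $K'$. Lemma~\ref{lem:cod}(3), and \eqref{eq:star} evaluated on $K'\times\bar K'$, give
\begin{equation}\label{eq:N}
H(x,u)=bL_xu,\qquad aN_x=L_x^*B+\tau L_x\tau.
\end{equation}
It suffices to show that $L_x=0$. Indeed $\sigma_x$ then vanishes on $K'\oplus\bar K'$, and \eqref{eq:star} on $(D_0,\bar u)$ gives $\tau\sigma_x(D_0)=-a\sigma_x(D_0)$. As $\sigma_x(D_0)\in K'$, this vector is zero.

\smallskip\noindent\emph{Step 2: $L_x=0$ in case \textup{(B)}.}
Evaluate \eqref{eq:g2} on $(y,Y)$ with $Y\in\cD'$. Taking first $x\perp y$ and then $x=y$, we find
\[
(\eta,\sigma_x(\bar Y))+(\sigma_x(Y),\xi)=0.
\]
For $Y=u$, by \eqref{eq:N}, this reads $(Bu,L_x\phi)=0$. If the scalar $L_x$ is nonzero, then $\phi=0$, and $Y=\bar u$ gives $(c,bL_xu)=0$. This contradicts $0\neq c\in\im b$.

\smallskip\noindent\emph{Step 3: an algebraic identity in case \textup{(A)}.}
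At a point, choose an orthonormal basis $u_\lambda$ of $K'$ with $\tau u_\lambda=a_\lambda u_\lambda$ and $a_\lambda>0$. Put $\beta_\lambda=a_\lambda^2-s>0$ and $L_xu_\lambda=\sum_\mu L_{\mu\lambda}u_\mu$. By \eqref{eq:g2} and \eqref{eq:N}, the quantity
\[
s\big(|\sigma_x(u_\lambda)|^2-|\sigma_x(\bar u_\lambda)|^2\big)=\sum_\mu\Big(|\beta_\lambda L_{\lambda\mu}+a_\lambda a_\mu L_{\mu\lambda}|^2+s(\beta_\mu-a_\lambda^2)|L_{\mu\lambda}|^2\Big)
\]
is a multiple of $|x|^2$. It involves only one row and one column of $L_x$, that is, $4r-2<k$ real linear functions of $x$. Hence it vanishes. Dividing by $\beta_\lambda$ and summing over $\lambda$ gives
\[
\sum_{\lambda,\mu}\frac{|\beta_\lambda a_\mu L_{\lambda\mu}+\beta_\mu a_\lambda L_{\mu\lambda}|^2}{\beta_\lambda\beta_\mu}=0.
\]
Each term is zero. With \eqref{eq:N} this yields, for $u,v\in K'$,
\begin{equation}\label{eq:skew}
(BG_xu,v)=-(BG_xv,u),\qquad\tau N_x=aG_x.
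\end{equation}

\smallskip\noindent\emph{Step 4: $L_x=0$ in case \textup{(A)}.}
Let $\nabla'$ be the projected connection on $K'$. By Lemma~\ref{lem:cod}(2) and \eqref{eq:skew}, we have $\nabla'_y\tau=0$ and $(\nabla'_{\bar y}\tau)u=\tau N_yu-aG_yu=0$. So $\nabla'_yB=0$.

Choose the frame with $\omega_{ij}=0$ at the given point. Modulo $K$ we have $\di\sigma_i\equiv\sum_l\psi_{il}\wedge\sigma_l$, and
\[
[e_j,\bar u]=\overline{\nabla'_{\bar e_j}u}+G_ju-(\eta,u)\bar e_j-\ii\vartheta(\bar u)e_j.
\]
Evaluating on $(e_j,\bar u)$ and taking the $K'$-component, we get
\[
(\nabla'_{e_j}G_i)u=N_iG_ju+\delta_{ij}u',
\]
with $u'$ independent of $i$ and $j$. Differentiating the first identity of \eqref{eq:skew} along $e_j$, we conclude that $(BN_iG_ju,u)$ is a scalar $k\times k$ matrix. For $u=u_\lambda$, \eqref{eq:skew} gives
\[
(BN_iG_ju,u)=\frac a{a_\lambda}(u,BG_iG_ju)=-\frac a{a_\lambda}(bG_ju,bG_iu).
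\]
This Gram matrix has rank at most $r<k$. Being scalar, it is zero. So $G_i=0$ for all $i$.
\end{proof}

\subsection{Rotational immersions}
Let $\cU\subset\bC^n$ be a subspace with a conjugation (an antiunitary involution) $v\mapsto v^*$. Set $u\cdot v=(u,v^*)$, and let $\mathfrak{so}(\cU)$ be the complex orthogonal Lie algebra of this bilinear form, acting as zero on $\cU^\perp$. For $z\neq0$ in $\cU$ put
\[
\cU_z=\mathfrak{so}(\cU)z=\{v\in\cU\mid v\cdot z=0\}.
\]

\begin{Def}
Write $F=z+w$ with $z\in\cU$ and $w\perp\cU$. We call $F$ \emph{rotational} if
\begin{equation}\label{eq:rot}
\Omega z\in E\quad\text{and}\quad(\Omega z,C)=0\qquad\text{for all }\Omega\in\mathfrak{so}(\cU).
\end{equation}
\end{Def}

\begin{Prop}\label{prop:rot}
Assume {\rm(A)}, or {\rm(B)}, or that $r=0$, $m\geq2$ and $s<1$. Then locally, after a translation, $F$ is rotational for a subspace $\cU$ of dimension $k+2$, and $z,z^*$ are linearly independent. If $r>0$, then on a dense open subset $\cU\not\subset E$ and $\eta\notin E$.
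\end{Prop}
\begin{proof}
If $\xi$ and $\eta$ were dependent, \eqref{eq:xieta} would give $\tau\phi=s\phi$ and $c=-b\phi$. Then $\phi=0$ and $c=0$, so $r=0$ and $s=1$ by \eqref{eq:norm}. Hence they are independent.

By \eqref{eq:de}, \eqref{eq:g2} and $|\xi|=|\eta|$, the form $\vartheta$ is closed, say $\vartheta=\di\varphi$. Replacing $e_i$ by $\ee^{-\ii\varphi}e_i$ and $\eta$ by $\ee^{-2\ii\varphi}\eta$, we obtain \eqref{eq:de} with $\vartheta=0$. Put $\alpha=(\di F,\xi)$ and $\beta=(\di F,\eta)$. Then
\[
\di\zeta^i=\sum_j\omega_{ij}\wedge\zeta^j+\alpha\wedge\zeta^i-\beta\wedge\bar\zeta^i,
\]
and $\di^2e_i=0$ becomes
\[
(\di\eta+\alpha\eta+\bar\beta\xi)\wedge\zeta^i-(\di\xi+\beta\eta+\bar\alpha\xi)\wedge\bar\zeta^i\equiv0\mod K.
\]
As $k\geq2$, it follows that
\begin{equation}\label{eq:dxi}
\di\eta\equiv-\alpha\eta-\bar\beta\xi,\qquad\di\xi\equiv-\beta\eta-\bar\alpha\xi\mod K.
\end{equation}
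So $\cU=K\oplus\spn(\xi,\eta)$ is constant. Define a conjugation on it by $e_i^*=e_i$ and $\xi^*=-\eta$. By \eqref{eq:de} and \eqref{eq:dxi} we have $(\di e_i)^*=\di e_i$ and $(\di\xi)^*=-\di\eta$, so the conjugation is constant too.

Define $z\in\spn(\xi,\eta)$ by $(z,\xi)=1$ and $(z,\eta)=0$. Then $z,z^*$ is the basis dual to $\xi,-\eta$. The same equations give $(\di z,e_i)=\zeta^i$, $(\di z,\xi)=\alpha$ and $(\di z,\eta)=\beta$. So after a translation $z$ is the $\cU$-component of $F$. Now $\cU_z=K\oplus\bC\xi\subset E$, and $(v,z)=(v,e_0)$ for $v$ in this space. This is \eqref{eq:rot}.

Finally, $\eta\in E$ is equivalent to $\cU\subset E$. If this holds on an open set, then $K\subset\cU\subset\ker H$ there, because $\cU$ is constant. For $r>0$ this contradicts Lemma~\ref{lem:null}.
\end{proof}

\section{The reduced equation}
Let $F=z+w$ be rotational, with $\dim\cU=k+2$ and $d=m-k\geq1$. Put $Q=z\cdot z$, and work near a point where $z,z^*$ are independent.

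We view differentials of CR functions as linear forms on $E$. The common kernel of $\di w$ and $\di Q$ is $\cU_z$, and $\di\Phi$ vanishes on it. Choose $d$ components $t=(t_1,\dots,t_d)$ of $(w,Q)$ with independent differentials. Since $(v,e_0)=(v,z)$ on $\cU_z$, this space is not contained in $T^{1,0}M$. So $t\colon M\to\bC^d$ is a submersion, and $w,Q,\Phi$ are holomorphic functions of $t$. Therefore $M$ is locally the real analytic hypersurface
\[
\rho:=|z|^2-R(t)=0,\qquad R=2\Re\Phi-|w|^2,
\]
of the complex manifold $X=\{z+w(t)\mid z\cdot z=Q(t)\}$. Along $M$, the tangent space of $X$ is $E$, and $\partial\rho=(\cdot,e_0)$ has length one.

Suppose also that $\cU\not\subset E$. Then $w(t)$ is an immersion, and we give the $t$-space the induced metric. The length of $\partial\rho$ on $X$ is the least length of $\partial\rho-\bar\mu(z\cdot\di z-\frac12\partial Q)$, $\mu\in\bC$, on the product of $\cU$ and the $t$-space. So for each $t$ the minimum over $\mu$ of
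\begin{equation}\label{eq:E}
\cE_\mu=(1+|\mu|^2)R-2\Re(\bar\mu Q)+|\partial R-\tfrac12\bar\mu\,\partial Q|^2-1
\end{equation}
is zero. Equivalently,
\begin{equation}\label{eq:UV}
UV=|W|^2,\qquad\cE_\mu=|W-\mu V|^2/V,
\end{equation}
where
\[
U=R-1+|\partial R|^2,\qquad V=R+\tfrac14|\partial Q|^2,\qquad W=Q+\tfrac12(\partial Q,\partial R).
\]
A translation of $w$ preserves \eqref{eq:rot} and $R$, and adds to $\Phi$ an affine function of $w$.

\subsection{Quotients contained in a line}
\begin{Prop}\label{prop:line}
Let $\Phi,Q$ be holomorphic functions of one variable $w$, and $R=2\Re\Phi-|w|^2$. If $UV=|W|^2$ for the metric $|\di w|^2$, then $\Phi$ is affine.
\end{Prop}
\begin{proof}
Put $g=Q/2$, $p=\Phi'$, $\Psi=\Phi-wp$, $h=2g-wg'$ and $\lambda=hp-g'\Psi$. Then
\[
U=|p|^2+2\Re\Psi-1,\qquad V=R+|g'|^2,\qquad W=h+g'\bar p,
\]
and the equation becomes
\begin{equation}\label{eq:RU}
RU=|h|^2+|g'|^2+2\Re(\bar g'\lambda)=|h|^2+|g'+\lambda|^2-|\lambda|^2.
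\end{equation}
Suppose $\Phi''\not\equiv0$. Then $\spn(1,w,\Phi)$ and $\spn(1,p,\Psi)$ have dimension three. The span $\Pi$ of their products has dimension at least five, as one sees from orders of vanishing.

The function $R$ is one hermitian square minus two, and $U$ is two squares minus one. Thus \eqref{eq:RU} equates a sum of five squares with a sum of seven. By polarization, a sum $\sum|f_j|^2$ determines the span of the holomorphic functions $f_j$. Hence $\dim\Pi=5$ and $h,g'\in\Pi$.

\smallskip\noindent\emph{The graph of $\Phi$ is a conic.}
The tangent line of the plane curve $x=(1,w,\Phi)$ is $\ell=(\Psi,p,-1)$. Relations among the nine products are matrices $A$ with $\ell Ax=0$. Modulo the identity, they form the Lie algebra of projective vector fields tangent to the curve. This algebra has dimension three and acts faithfully on the curve, so by Lie's classification it is $\mathfrak{sl}_2$. A subalgebra $\mathfrak{sl}_2\subset\mathfrak{sl}_3$ leaves no curve invariant except a line or a conic. So the curve is a smooth conic, and $w,\Phi,p,\Psi,h,g',g$ are rational functions on it.

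\smallskip\noindent\emph{Counting degrees.}
Identify the conic with $\mathbb P^1$. Treating conjugate variables as independent, we regard $U,V,W,\bar W$ as rational functions on $\mathbb P^1\times\mathbb P^1$. Their poles lie on fibres of the two projections. Let $\dv$ denote the divisor with all fibres discarded, so that
\[
\dv U+\dv V=\dv W+\dv\bar W.
\]
The divisor $\dv U$ has bidegree $(2,2)$, since $\ell$ parametrizes the dual conic. If $\dv V$ has bidegree $(e,e)$, then $V$ has rank at most $e+1$ as a hermitian form. This rank is at least two, and it is four unless $g'\in\spn(1,w,\Phi)$.

Since $\dv W\neq0$, we have $g'\not\equiv0$, and $\nu=h/g'$ is nonconstant. A component of $\dv U$ has bidegree $(1,1)$ or $(2,2)$, and on it $\nu=-\bar p$ or $\bar\nu=-p$. Hence $\deg\nu=\deg p\le2$, and
\[
3\le2+e=\deg\nu+\deg p=2\deg p.
\]
So $\deg p=\deg\nu=e=2$ and $g'\in\spn(1,w,\Phi)$.

As $\deg p=2$, the conic is not a parabola, and $\Phi\,\di w$ has nonzero residues at infinity. Since $g$ is rational, it follows that $g'\in\spn(1,w)$. Then $h$ is affine in $w$ too, and $\deg w=\deg\nu=2$. After translating $w$, we can write $\Phi=\sigma+\Phi_0$, with $\Phi_0$ constant and $\sigma^2$ a polynomial of degree two in $w$.

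Take the part of \eqref{eq:RU} that is odd both in $\sigma$ and in $\bar\sigma$. The right-hand side contributes nothing, so
\[
(2\Re\Phi_0-|w|^2)|\sigma'|^2+2\Re\big(\bar\sigma(\sigma-w\sigma')\big)=0.
\]
As $w\to\infty$, the first term grows like $|w|^2$ and the second is $O(|w|)$. This is a contradiction.
\end{proof}

\subsection{Critical orbits}
We will use unique continuation: a CR function on $M$ that vanishes on an open set vanishes identically. Indeed, a linear projection of $F$ embeds $M$ locally as a strongly pseudoconvex hypersurface of $\bC^{m+1}$. There CR functions extend holomorphically to one side, by Lewy's theorem.

\begin{Prop}\label{prop:crit}
Let $F$ be rotational on all of $M$, with $d\geq1$. If $J=|z|^4-|Q|^2$ has a critical point $o$ with $J(o)>0$, then $b\equiv0$.
\end{Prop}
\begin{proof}
The vectors $z,z^*$ are independent at $o$. Translate so that $w(o)=0$. Multiply the conjugation by a unit constant so that $Q=a|z|^2$ at $o$, for a constant $0\le a<1$.

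At $o$ we have $\di J=4|z|^2\Re(\di F,v)$, where $v=z-az^*\in\cU_z\subset E$. So $v$ is a nonzero real multiple of $e_0$. Since $(v,e_0)=(v,z)=|v|^2$, we get
\[
e_0=z-az^*,\qquad C=az^*\qquad\text{at }o.
\]

\smallskip\noindent\emph{The case $a>0$.}
For skew-hermitian $\Omega\in\mathfrak{so}(\cU)$, the number $(\Omega z,e_0)=(\Omega z,z)$ is imaginary, so the field $\Omega z$ is tangent to $M$. Its flow consists of unitary maps, so the derivative of $C$ along it is $\Omega C$. An infinitesimal rotation $\Omega$ of the plane $\spn(z(o),z(o)^*)$ satisfies $\Omega z=\ii e_0$ at $o$. Then \eqref{eq:dC} gives $ae_0^*=c-se_0$ at $o$.

Thus $c$ is a nonzero vector of $\cU\cap E^\perp$. It follows that $\cU\not\subset E$, and that the $\cU$-components of vectors of $E$ lie in $\cU_z$. So $\di Q=\di\Phi=0$ at $o$.

Choose coordinates with $w=(t,g(t))$ and $g=O(2)$, where $O(l)$ means $O(|t|^l)$. Then $W-aV=O(2)$, so $\cE_a=O(4)$ by \eqref{eq:UV}. Let $\Phi_2,Q_2$ be the quadratic terms of $\Phi,Q$. The terms of bidegree $(2,0)$ and $(1,1)$ in \eqref{eq:E} give
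\[
(a^2-1)\Phi_2=0,\qquad|\partial(\Phi_2-\tfrac a2Q_2)|^2=a^2|t|^2.
\]
After a unitary change of $t$ we therefore have
\[
\Phi=\Phi(0)+\Phi_*,\qquad Q=Q(0)-\sum t_j^2+Q_*,\qquad\Phi_*,Q_*=O(3).
\]
When $\Phi_*$, $Q_*$ and $g$ vanish, $W-aV$ vanishes identically. Suppose that they do not all vanish, and let $l\geq3$ be the least of the orders of $\Phi_*$, $Q_*$ and $|g|^2$. Then $W-aV=O(l)$ and $\cE_a=O(2l)$. Let $Y=\sum(t_j-a\bar t_j)\partial/\partial t_j$. Expanding \eqref{eq:E}, with the metric $\delta_{ij}+(\partial_ig,\partial_jg)$, we get
\begin{multline}\label{eq:lin}
(1+a^2)(2\Re\Phi_*-|g|^2)-2a\Re Q_*\\-2\Re\,Y\big(\Phi_*-\tfrac a2Q_*-|g|^2\big)-|Yg|^2=O(l+1).
\end{multline}
In degree $l$, the functions $\Phi_*,Q_*$ contribute only to the bidegrees $(l,0)$, $(l-1,1)$ and their conjugates. Suppose $l=2j$, where $j\geq2$ is the degree of the leading term $g_j$ of $g$. Then the part of bidegree $(j,j)$ is
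\[
-\big((j-1)^2+a^2\big)|g_j|^2-a^2\Big|\sum_i\bar t_i\,\partial_ig_j\Big|^2\not\equiv0,
\]
which is impossible. So $|g|^2=O(l+1)$.

Now bidegree $(l-1,1)$ of \eqref{eq:lin} gives $\Phi_*-\frac a2Q_*=O(l+1)$. Then bidegree $(l,0)$ gives $(a^2-1)\Phi_*=O(l+1)$. This contradicts the choice of $l$.

Hence near $o$ the function $\Phi$ is constant and $F$ lies in a subspace of dimension $k+2+d=m+2$. Both properties extend to $M$ by unique continuation, and Lemma~\ref{lem:pot} gives $b=0$.

\smallskip\noindent\emph{The case $a=0$.}
Now $u_0=F(o)=e_0(o)$ lies in $E_o$, and $\di\Phi(o)=0$. Write $X$ as a graph $u+g(u)$ over $E_o$, with $g$ and $\di g$ vanishing at $u_0$. Put $\Phi_*=\Phi-\Phi(o)$, so that
\[
\rho=|u|^2+|g|^2-1-2\Re\Phi_*.
\]
The function $|\partial\rho|^2-1$ is a real analytic multiple of $\rho$. Complexify this identity and set $\bar u=\bar u_0$. The metric becomes the identity matrix, and we obtain
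\begin{equation}\label{eq:euler}
\sum u_j\,\partial\Phi_*/\partial u_j=\Phi_*\quad\text{on}\quad\Sigma=\{(u,u_0)=1+\Phi_*\}.
\end{equation}
The tangent space of $\Sigma$ at $u_0$ is $u_0^\perp$.

Consider the hermitian operator $\Omega=(\cdot,u_0)u_0-(\cdot,u_0^*)u_0^*$, which belongs to $\mathfrak{so}(\cU)$. The holomorphic field $\Omega z$ on $X$ annihilates $\Phi_*$ and equals $u_0$ at $o$. So in \eqref{eq:euler} we may subtract it from the Euler field. The difference vanishes at $u_0$. Its linear part $\Lambda$ is the compression of $1-\Omega$ to $E_o$, which preserves $u_0^\perp$ and has eigenvalues at least $1$ there.

Suppose $\Phi_*\not\equiv0$, and let $\Phi_l$, with $l\geq2$, be its leading term at $u_0$. This polynomial is constant in the direction $u_0$, so it is nonzero on $u_0^\perp$. By \eqref{eq:euler}, its restriction to $u_0^\perp$ is an eigenvector of the linear vector field $\Lambda$ with eigenvalue $1$. But on polynomials of degree $l$ all these eigenvalues are at least $l$. So $\Phi_*=0$, and $|F|=1$ on $M$ by unique continuation. Lemma~\ref{lem:pot} gives $b=0$.
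\end{proof}

\section{A classification result}

\begin{Th}\label{th:main}
Let $M$ be a connected strongly pseudoconvex pseudohermitian manifold of dimension $2m+1\geq3$, and let $f\colon M\to\bR^{2m+1+q}$ be an isometric CR pluriharmonic immersion. Assume that
\begin{enumerate}[\rm(a)]
\item $q\le\min(m,3)$, or
\item $M$ is compact and $q\le(m+6)/5$.
\end{enumerate}
Then $f$ is of one of the following three types.
\begin{itemize}
\item[1.] Up to translation, $f$ is the link of an isotropic cone. For $q=1$ this is an open part of the sphere of radius $2$ in $\bC^{m+1}$.
\item[2.] $f$ is a local CR diffeomorphism to the cylinder $\{|\Re z|=1\}\subset\bC^{m+1}$, followed by an affine isometric embedding of $\bC^{m+1}$.
\item[3.] $q\geq3$, and $f$ is a local CR diffeomorphism to a Stiefel manifold $S_a\subset\bC^{m+2}$, $0<a<1$, followed by an affine isometric embedding of $\bC^{m+2}$.
\end{itemize}
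Conversely, all these maps are isometric CR pluriharmonic immersions.
\end{Th}

\begin{Rem}
Some bound on $q$ is necessary. The image of the unit sphere of $\bC^{m+1}$ under $z\mapsto(z,z\otimes z)$ is an orbit of $\mathrm U(m+1)$, so after a dilation it satisfies the condition of section~\ref{ss:ex}. It has nonconstant $C$ and lies in no affine $\bC^{m+2}$, so it is of none of the three types.

We do not know the optimal bounds in (a) and (b), nor whether compactness can be dropped in (b). In particular, the classification of three-dimensional manifolds in $\bR^5$ is not settled here.
\end{Rem}

For $m\geq2$ the cylinder and the Stiefel manifolds are simply connected. Since a local isometry from a complete manifold is a covering, we obtain:

\begin{Cor}
In Theorem~\ref{th:main}, let $m\geq2$ and let $M$ be complete and not Sasakian. Then $f$ is an embedding, onto some $S_a$ if $M$ is compact, and onto the cylinder otherwise.
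\end{Cor}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The converse was shown in section~\ref{ss:ex}. Write the contact form as $2\theta$, and let $F$ be the lift of Proposition~\ref{prop:lift}, defined on the universal cover $\tilde M$. We first prove that $b\equiv0$.

Suppose not. By Lemma~\ref{lem:flat} we have $\rk b\le q-1<m$. Choose an open set $O\subset\tilde M$ where $r=\rk b$ is constant and positive, and where $\ker H$, $K_0$ and the span of $H$ have constant rank. By Lemma~\ref{lem:nz} we may assume that $s>0$ and $c\neq0$ on $O$. We shrink $O$ when needed.

\smallskip\noindent\emph{The case \textup{(a)}.}
Lemma~\ref{lem:flat} leaves two possibilities. Suppose first that $\ker H$ has codimension at most $q-1$. Then $\rk K_0\geq m-q+1\geq1$, and Lemma~\ref{lem:null} gives $c\in\im b$ and
\[
2(m-q+1)\le k\le m-1.
\]
This forces $m=q=3$, $k=2$ and $r=1$, so (B) holds. By Proposition~\ref{prop:umb}, $H(e_i,e_j)$ is $\delta_{ij}$ times the normal part of $\eta$. As $K_0\ne0$, we get $\eta\in E$ on $O$. This contradicts Proposition~\ref{prop:rot}.

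Suppose next that $q=3$ and the values of $H$ span a line. Then (B) holds again. By Proposition~\ref{prop:rot}, we may assume that $F$ is rotational on $O$, with $d=1$ and $\eta\notin E$. The line is spanned by the normal part of $\eta$. So derivatives of sections of $E$ lie in $E+\cU$, and this space is constant, of dimension $m+2=k+3$.

After a translation $w$ therefore takes values in a complex line, and $\Phi$ is affine in $w$ by Proposition~\ref{prop:line}. A further translation within that line makes $|F|$ constant. Lemma~\ref{lem:pot} gives $b=0$ on $O$, a contradiction.

\smallskip\noindent\emph{The case \textup{(b)}.}
Here $k=m-r\geq5(r+1)-6-r=4r-1$, so (A) holds. We may assume that on $O$ the immersion is rotational, $J>0$ and $\cU\not\subset E$.

By \eqref{eq:str}, $E$ is a CR map from $\tilde M$ to a Grassmannian. So the condition $\Omega z\in E$ is locally the vanishing of CR functions, and it extends from $O$ to $\tilde M$. Then $D_{\bar x}(\Omega z,C)=-(\Omega z,bx)=0$, so $(\Omega z,C)$ is a CR function and also vanishes on $\tilde M$. Thus $F$ is rotational everywhere.

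A deck transformation preserves $E$ and adds a constant $z_0$ to $z$. If $z_0\neq0$, then $\cU_{z_0}\subset E$ everywhere. This gives $\cU=\cU_z+\cU_{z_0}\subset E$ at the points of $O$ where $z\notin\bC z_0$. Such points exist because $\di z$ is injective on $K$. So $z_0=0$, and $J$ descends to the compact manifold $M$. There it has a positive maximum, and Proposition~\ref{prop:crit} gives $b\equiv0$, a contradiction.

\smallskip\noindent\emph{Immersions with $b=0$.}
By Lemma~\ref{lem:cod}(4), $\di s$ vanishes on the contact distribution, so $s\geq0$ is constant. If $s>0$, then \eqref{eq:norm} reads $|c|^2=s(1-s)$.

If $s=0$, Lemma~\ref{lem:cod} gives $\tau=0$ and $c=0$. So $C$ is constant and $f$ is a link. For $q=1$ we have $H=0$, and the cone is linear.

If $s=1$, then $c=0$ and $\xi=-\eta=e_0$, and $\vartheta=0$ by \eqref{eq:chi}. Hence
\[
\di e_i=\sum_j\omega_{ij}e_j-(\zeta^i+\bar\zeta^i)e_0,\qquad\di e_0=\sum_i(\zeta^i+\bar\zeta^i)e_i.
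\]
The real span of $e_0,\dots,e_m$ is constant, and the component of $\di F$ in it is $\frac12\di e_0$. So a translate of $2F$ lies in the cylinder of the isotropic space $E$.

If $0<s<1$, then $c\neq0$, so $q\geq2$ and $m\geq2$. Proposition~\ref{prop:rot} gives a space $\cU$ of dimension $m+2$ with $E=\cU_z$. Hence $w$ and $Q=z\cdot z$ are constant. So is $|z|^2$, because $(\di z,z)=\ii\theta$. The vector $e_0$ is the projection of $z$ to $\cU_z$. After adjusting the conjugation by a unit constant, this means
\[
e_0=z-az^*,\qquad Q=a|z|^2,\qquad(1-a^2)|z|^2=1,
\]
and $a>0$ since $C$ is not constant. Thus $2z$ lies in $S_a$. The space $\cU$ is isotropic, since it contains the infinitely many isotropic hyperplanes $\cU_z$. In particular $n\geq2m+4$, that is, $q\geq3$.

In the last two cases $\sqrt2\,\Re$ embeds $E$, respectively $\cU$, isometrically in $\bR^n$. The model and its CR structure are determined by any open piece, so the local descriptions agree on the connected manifold $M$.
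\end{proof}

\begin{thebibliography}{APS}
\bibitem[AL]{AL} A.~Altomani and M.-A.~Lawn, \emph{Isometric and CR pluriharmonic immersions of three dimensional CR manifolds in Euclidean spaces}, arXiv:1106.2962.
\bibitem[APS]{APS} C.~Arezzo, G.~P.~Pirola and M.~Solci, \emph{The Weierstrass representation for pluriminimal submanifolds}, Hokkaido Math. J. \textbf{33} (2004), 357--367.
\bibitem[BS]{BS} J.~Berndt and Y.~J.~Suh, \emph{Contact hypersurfaces in K\"ahler manifolds}, arXiv:1312.2725.
\bibitem[DG]{DG} M.~Dajczer and D.~Gromoll, \emph{Real Kaehler submanifolds and uniqueness of the Gauss map}, J. Differential Geom. \textbf{22} (1985), 13--28.
\bibitem[DO]{DO} M.~Djori\'c and M.~Okumura, \emph{Certain contact submanifolds of complex space forms}, in: Contemporary Geometry and Related Topics (Belgrade, 2005).
\bibitem[Mo]{Mo} J.~D.~Moore, \emph{Submanifolds of constant positive curvature I}, Duke Math. J. \textbf{44} (1977), 449--484.
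\bibitem[O]{O} M.~Okumura, \emph{Contact hypersurfaces in certain Kaehlerian manifolds}, T\^ohoku Math. J. \textbf{18} (1966), 74--102.
\bibitem[S]{S} D.~N.~Son, \emph{Semi-isometric CR immersions of CR manifolds into K\"ahler manifolds and applications}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{22} (2021), 957--987.
\bibitem[W]{W} R.~Wood, \emph{Polynomial maps from spheres to spheres}, Invent. Math. \textbf{5} (1968), 163--168.
\end{thebibliography}
\end{document}
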